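\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf The CKM Matrix from Quark Masses\\[2mm] and One Imaginary Element}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We present quark mass textures with two parameters each, in which one element is imaginary and all the others are real. The four mass ratios fix the parameters, so that the whole CKM matrix is predicted. The textures are solved exactly and reproduce the eight present data on mass ratios and mixings within $0.8\sigma$. The real and imaginary textures of Masina and Savoy have five parameters and now fail by about $5\sigma$. The recent texture of Harrison and Scott needs five parameters and a fitted scale. Ours work at the weak scale and change little up to the unification scale; if the scale is fitted, three parameters suffice. In a suitable basis, all numerical coefficients come from the symmetry axes of the dihedral group of order 16. We predict $|V_{cb}|=0.0425\pm0.0002$, $\beta=22.9^\circ$ and $\gamma=(65.4\pm0.4)^\circ$.
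\end{abstract}

\noindent{\it ``Egli \`e scritto in lingua matematica, e i caratteri son triangoli, cerchi, ed altre figure geometriche.''} (Galileo Galilei, {\it Il Saggiatore})

\section{Introduction}

This paper returns to the question of whether quark mixing can be computed from quark masses. Apart from two normalizations, the Yukawa matrices describe eight observables: four mass ratios and four CKM parameters. A pair of textures with four free parameters therefore expresses the second group in terms of the first.

This aim goes back to the relation $\sin\theta_C\approx\sqrt{m_d/m_s}$ \cite{GST} and to the Fritzsch matrices \cite{Fri}. Masina and Savoy \cite{MS} took the nearly right angle $\alpha$ of the unitarity triangle as a sign that mass matrix elements are either real or imaginary. Their four-parameter textures gave too large an up-quark mass, and a fifth parameter was needed to fit the data of 2006. The idea was developed into flavour models \cite{MS2,AKLS} and sum rules \cite{AKMS}.

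The data have since become much more precise, and also suggest $\beta\approx\pi/8$ \cite{HS,AFHM,GX}. Harrison and Scott \cite{HS} build the constant $-i\tan(\pi/8)$ into Hermitian textures with five parameters. They find $\chi^2\approx100$ at the weak scale, and $\chi^2=1.0$ when the textures are imposed at a fitted scale near $10^4$ TeV. Arkani-Hamed, Figueiredo, Hall and Manzari \cite{AFHM} classify the textures with nine non-zero entries. These have seven parameters besides the normalizations when the phase is fixed, and six when the whole triangle is fixed. With a different aim, Barger \cite{Barger} postulates formulae for the individual masses and CKM elements. We know of no published pair of mass matrices with four parameters that fits the present data.

We show that the following pair does:
\begin{equation}\label{tex}
\mathbf T_u=\begin{pmatrix}0&-a&0\\-a&b&b\\0&b&1\end{pmatrix},\qquad
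\mathbf T_d=\begin{pmatrix}0&g&g\\ \sqrt2\,g&j&i\kappa j\\0&0&1\end{pmatrix},\qquad
\kappa=\cot\frac\pi8 .
\end{equation}
Here $a,b,g,j$ are positive. On the same input as ref.~\cite{HS}, these textures give $\chi^2=1.0$ at the weak scale, with four degrees of freedom instead of two.

Several ingredients are known. The zeros and the equal moduli of the 12 and 21 elements, in the basis of Section 4.3, are those of $U(2)$ models \cite{U2}. Equal 32 and 33 elements were proposed in ref.~\cite{BSM}, and a large right-handed down-quark mixing was used to improve the $U(2)$ relations in refs.~\cite{RRRV,LZ}. The alignment $(0,1,1)$ is familiar from $SU(3)$ models \cite{KR}. What is new is the pair (\ref{tex}), which leaves no free angle or phase, and the four relations that it implies.

Section 2 fixes the notation. In Section 3 we show that real and imaginary mixings can be placed on the unitarity triangle in essentially two ways. Ref.~\cite{MS} used the first, and we follow the second. In Section 4 we solve the textures, compare them with experiment and examine their coefficients. Section 5 deals with the running, and Section 6 with leptons. All numbers are obtained by direct evaluation of the formulae shown; the intermediate values are in the Appendix.

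\section{Conventions and Preliminaries}

We write the mass terms as $\bar q_L\mathbf m_q q_R$ with $\mathbf m_q\propto\mathbf T_q$, so our matrices are transposed with respect to those of ref.~\cite{MS}. If $\psi_u,\psi_c,\psi_t$ and $\psi_d,\psi_s,\psi_b$ are the normalized eigenvectors of $\mathbf T_u\mathbf T_u^\dagger$ and $\mathbf T_d\mathbf T_d^\dagger$, then $V_{mn}=\psi_m^\dagger\psi_n$. As usual,
\begin{equation}\label{wolf}
\lambda=\sin\theta_C,\qquad \tan\theta_C=\left|\frac{V_{us}}{V_{ud}}\right|,\qquad
A=\frac{|V_{cb}|}{\lambda|V_{us}|},\qquad
\bar\rho+i\bar\eta=-\frac{V_{ud}V_{ub}^*}{V_{cd}V_{cb}^*}.
\end{equation}

It is useful to begin with the {\it hierarchical limit}. Write
\[
\mathbf T=\begin{pmatrix}L&p\\q&1\end{pmatrix},
\]
where the $2\times2$ block $L$, the column $p$ and the row $q$ are all $O(\epsilon)$, and let $\epsilon\to0$. This limit involves no expansion in $\theta_C$. A right-handed rotation removes $q$ and changes $L$ and $p$ by $O(\epsilon^2)$. An eigenvector $(\ell,\ell_3)$ of $\mathbf T\mathbf T^\dagger$ with a small eigenvalue $E$ then obeys
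\[
\ell_3=-\frac{p^\dagger\ell}{1-E},\qquad LL^\dagger\ell=E\Big(1+\frac{pp^\dagger}{1-E}\Big)\ell .
\]
In the limit, the light masses in units of the heavy one are therefore the singular values of $L$. The light eigenvectors are $(\ell,-p^\dagger\ell)$, with $\ell$ an eigenvector of $LL^\dagger$, and the heavy one is $(p,1)$.

For $f=u,d$, take the two vectors $\ell$ proportional to $(1,-x_f^*)$ and $(x_f,1)$, in order of increasing mass. Define $p_d-p_u=(z,w)$ and $\xi=z/w$. The scalar products give
\begin{gather}
\tan\theta_C=\left|\frac{x_d-x_u}{1+x_u^*x_d}\right|,\qquad
V_{ub}=\frac{z-x_uw}{\sqrt{1+|x_u|^2}},\qquad
V_{cb}=\frac{w+x_u^*z}{\sqrt{1+|x_u|^2}},\label{gen1}\\
\left|\frac{V_{td}}{V_{ts}}\right|=\left|\frac{x_d-\xi}{1+\xi^*x_d}\right|,\qquad
\bar\rho-i\bar\eta=\frac{\xi-x_u}{x_d-x_u}\cdot\frac{1+x_u^*x_d}{1+x_u^*\xi}.\label{gen2}
\end{gather}

We shall need the case $L_{11}=0$. Let $m_1<m_2$ be the singular values, $r=m_1/m_2$ and $k=|L_{12}/L_{21}|$. The determinant gives $|L_{12}|^2=k\,m_1m_2$. The 11 element of $LL^\dagger$ gives $|L_{12}|^2=(m_1^2+m_2^2|x|^2)/(1+|x|^2)$. Together with the trace, these yield
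\begin{equation}\label{two}
|x|^2=\frac{r(k-r)}{1-kr},\qquad |L_{12}|=m_2\sqrt{kr},\qquad |L_{22}|=m_2\sqrt{(1-kr)(1-r/k)} .
\end{equation}
The phase of $x$ is that of $(LL^\dagger)_{12}=L_{12}L_{22}^*$. From now on we write
\[
r=\frac{m_d}{m_s},\qquad \tau=\sqrt{\frac{m_u}{m_c}} .
\]

\section{Guidelines of the Approach}

The last factor in eq.~(\ref{gen2}) differs from one by about one per cent. To that accuracy, $x_u$, $x_d$ and $\xi$ are the vertices of a copy of the unitarity triangle, with angles $\gamma$, $\beta$ and $\alpha$ respectively. This is a form of the ``Yukawa triangle'' of ref.~\cite{AFHM}; see also refs.~\cite{AKMS,HS}. Experiment fixes the size and shape of the triangle, while the flavour basis fixes the position of the origin.

Suppose that each of the three numbers is real or imaginary. Two of them lie on the same axis. Since CP is violated, the third is off that axis, and so lies on the other one. Hence {\it the origin is the foot of an altitude of the triangle}. For $\alpha\approx\pi/2$, two of the three feet are close to the apex $\xi$, and the third lies on the base.

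\subsection{The Origin at the Apex}

This is the choice of ref.~\cite{MS}: $\xi$ is negligible and $x_u/x_d$ is imaginary. There $L_d$ has $k=1$, so eqs.~(\ref{gen2}) and (\ref{two}) give
\[
|V_{td}/V_{ts}|=\sqrt r=0.2229\pm0.0013 ,
\]
whatever the five parameters are. The present CKM fit gives $0.2096\pm0.0021$. Both five-parameter sets of ref.~\cite{MS} are thus off by about $5\sigma$. They give the same CKM matrix, since they differ by a right-handed rotation. The difficulty with this relation is known in other settings too \cite{BB,AHS}.

\subsection{The Origin on the Base}

Now $x_u$ and $x_d$ are real and of opposite signs, and $\xi$ is imaginary. The base has length $0.231$ and the height is $0.082$. A symmetric $L_u$ with vanishing 11 element gives $|x_u|=\tau=0.045$. This leaves $x_d\approx0.185$, and eq.~(\ref{two}) then requires $k\approx0.71$. The height requires $|z|\approx0.082\,|V_{cb}|=0.0034$, which is close to $|L_{d12}|=\sqrt{kr}\,m_s/m_b=0.0035$.

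These two facts have a common explanation. Start from a matrix with first row $(0,e,0)$, with 21 element $e$, and with third row $(0,\sin\theta_R,\cos\theta_R)$. After the right-handed rotation that removes the 32 element, one has $k=\cos\theta_R$ and $|z/L_{12}|=\tan\theta_R$. Both facts say that $\theta_R=\pi/4$.

Two more numbers are needed. The size of $V_{cb}$ asks for $|w/L_{d22}|\approx2.4$, close to $\cot(\pi/8)$. Also, the foot of the altitude is at a distance $0.036$ from $x_u$ rather than $0.045$, so $\xi$ must have a real part of about $-0.008$. A real term $-m_c/m_t$ in $w$ supplies $-0.007$, and such a term is present if the 22 and 23 elements of $\mathbf T_u$ are equal. This completes the construction of eq.~(\ref{tex}).

\section{The Textures for $\mathbf m_u$ and $\mathbf m_d$}

\subsection{Mixings in Terms of Masses}

For the textures (\ref{tex}), $L_u$ has $k=1$ and $L_d$ has $k=1/\sqrt2$. In the hierarchical limit, eq.~(\ref{two}) gives $x_u=-\tau$, $x_d=t$, and
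\begin{gather}
t=\sqrt{\frac{r(1-\sqrt2\,r)}{\sqrt2-r}},\qquad
a=\tau\,\frac{m_c}{m_t},\qquad b=(1-\tau^2)\frac{m_c}{m_t},\nonumber\\
g=2^{-1/4}\sqrt r\;\frac{m_s}{m_b},\qquad
j=\sqrt{(1-\sqrt2\,r)(1-r/\sqrt2)}\;\frac{m_s}{m_b}.\label{par}
\end{gather}
Moreover $z=g$ and $w=i\kappa j-b$. Eqs.~(\ref{gen1}) and (\ref{gen2}) become
\begin{gather}
\theta_C=\arctan t+\arctan\tau,\label{s1}\\
|V_{cb}|=\sqrt{\frac{\kappa^2j^2+(b+\tau g)^2}{1+\tau^2}},\label{s2}\\
\bar\rho-i\bar\eta=\cot\theta_C\;\frac{g-\tau b+i\tau\kappa j}{i\kappa j-b-\tau g}.\label{s3}
\end{gather}
{\it These four real relations determine the CKM matrix from the quark mass ratios.} Their leading terms are
\[
\theta_C\approx2^{-1/4}\sqrt{\frac{m_d}{m_s}}+\sqrt{\frac{m_u}{m_c}},\qquad
|V_{cb}|\approx\frac{m_s}{m_b}\cot\frac\pi8,\qquad \beta\approx\frac\pi8 .
\]
The last one holds because, for small $r$ and $b/j$, one has $x_d=g/j$ and $\xi=-ix_d\tan(\pi/8)$. A single constant thus accounts for both $\beta$ and $|V_{cb}|$. The nearly right angle $\alpha$ is not the phase of a matrix element here. It follows from the measured mass ratios through eq.~(\ref{s3}).

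With the mass ratios of the Appendix as the only input, we find
\begin{center}
\begin{tabular}{c|c|c}
&eqs.~(\ref{par})--(\ref{s3})&CKM fit \cite{PDG26}\\\hline
$\lambda$&$0.2247\pm0.0011$&$0.22517\pm0.00068$\\
$|V_{cb}|$&$0.0425\pm0.0002$&$0.04189^{+0.00081}_{-0.00069}$\\
$\bar\rho$&$0.162\pm0.002$&$0.1576^{+0.0092}_{-0.0091}$\\
$\bar\eta$&$0.353\pm0.001$&$0.3556^{+0.0071}_{-0.0069}$
\end{tabular}
\end{center}
The errors are propagated linearly from the masses, taken as independent. The corresponding angles are $\alpha=(91.8\pm0.4)^\circ$, $\gamma=(65.4\pm0.4)^\circ$ and $\beta=22.9^\circ$, the last with an error below $0.1^\circ$.

\subsection{Exact Solution and Comparison with Data}

The agreement does not depend on the hierarchical limit. The matrix $\mathbf T_u$ is real and symmetric, and its eigenvalues $e$ solve
\begin{equation}\label{cu}
e^3-(1+b)e^2+(b-b^2-a^2)e+a^2=0 .
\end{equation}
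The first and third rows of $\mathbf T_u-e$ are independent, and they fix the eigenvector:
\begin{equation}\label{vu}
\psi(e)\propto\big(-a(1-e),\;e(1-e),\;-be\big).
\end{equation}

For the down quarks set $h=j/\sin(\pi/8)$, so that $h^2=(1+\kappa^2)j^2$ and
\[
\mathbf T_d\mathbf T_d^\dagger=\begin{pmatrix}2g^2&gj(1-i\kappa)&g\\ gj(1+i\kappa)&2g^2+h^2&i\kappa j\\ g&-i\kappa j&1\end{pmatrix}.
\]
Its eigenvalues $E$ solve
\begin{equation}\label{cd}
E^3-(1+4g^2+h^2)E^2+(j^2+3g^2+g^2h^2+4g^4)E-2g^4=0 .
\end{equation}
The first and third rows of $\mathbf T_d\mathbf T_d^\dagger-E$ are independent, because their minor in the last two columns is $gj(1-E+i\kappa E)\neq0$. Both rows annihilate
\begin{equation}\label{vd}
\psi(E)\propto\Big(gj(1-E+i\kappa E),\;\;E(1-E)+g^2(2E-1),\;\;j\big[i\kappa(E-g^2)-g^2\big]\Big),
\end{equation}
which is therefore the eigenvector. The masses are proportional to $|e|$ and $\sqrt E$, and eqs.~(\ref{vu}) and (\ref{vd}) give $V$ exactly.

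We evaluate these formulae at
\begin{equation}\label{pt}
a=1.64\times10^{-4},\quad b=3.676\times10^{-3},\quad g=3.485\times10^{-3},\quad j=1.757\times10^{-2}.
\end{equation}
The result, with the pulls in standard deviations from the inputs of the Appendix, is
\begin{center}
\begin{tabular}{c|c|c|c}
&textures&pull (2026 CKM fit)&pull (input of \cite{HS})\\\hline
$m_u/m_c$&$1.997\times10^{-3}$&$-0.06$&$-0.06$\\
$m_c/m_t$&$3.670\times10^{-3}$&$-0.01$&$-0.01$\\
$m_d/m_s$&$0.04993$&$0.38$&$0.38$\\
$m_s/m_b$&$0.018522$&$-0.26$&$-0.26$\\
$\lambda$&$0.22514$&$-0.04$&$0.19$\\
$A$&$0.8389$&$0.76$&$0.81$\\
$\bar\rho$&$0.1617$&$0.45$&$0.28$\\
$\bar\eta$&$0.3536$&$-0.29$&$0.17$\\\hline
$\chi^2$&&$1.1$&$1.0$
\end{tabular}
\end{center}
Here $\chi^2$ is the sum of the squared pulls, without correlations. We have not minimized it, so these values are upper bounds on the best fit.

At the same point $|V_{ub}|=0.003818$, $|V_{cb}|=0.04252$ and $|V_{td}|=0.00871$, all within $0.8\sigma$ of the 2026 fit. Applied to the mass ratios in this table, eqs.~(\ref{par})--(\ref{s3}) give $\lambda=0.22509$, $|V_{cb}|=0.04247$, $\bar\rho=0.1616$ and $\bar\eta=0.3536$. The hierarchical limit is thus accurate to better than $0.2\%$.

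The most exposed prediction is $|V_{cb}|$. It is $1.3\sigma$ above the UTfit value $0.04193\pm0.00041$ quoted in ref.~\cite{AHS}. It is $2.8\sigma$ above the tree-level CKMfitter input $0.04122\pm0.00044$ quoted in ref.~\cite{Salam}, and it is incompatible with exclusive determinations near $0.040$. The less precise ratio $m_s/m_b=0.01877\pm0.00027$ obtained from ref.~\cite{AHS} would give $|V_{cb}|=0.0431\pm0.0006$.

\subsection{On the Numerical Coefficients}

To see how well the data fix the constants in eq.~(\ref{tex}), let them vary:
\[
\mathbf T_u=\begin{pmatrix}0&-a&0\\-a&b&\sigma b\\0&\sigma b&1\end{pmatrix},\qquad
\mathbf T_d=\begin{pmatrix}0&g&\nu g\\ g/k&j&i\kappa j\\0&0&1\end{pmatrix}.
\]
Eqs.~(\ref{gen1})--(\ref{two}) can be inverted uniquely. With $Q=(\bar\rho-i\bar\eta)\tan\theta_C$,
\begin{gather*}
t=\tan(\theta_C-\arctan\tau),\qquad k=\frac{r^2+t^2}{r(1+t^2)},\\
\xi=\frac{Q-\tau}{1+\tau Q},\qquad |w|=\frac{|V_{cb}|\sqrt{1+\tau^2}}{|1-\tau\xi|}.
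\end{gather*}
Then $g$, $j$ and $b$ follow from eq.~(\ref{two}), while $\nu g=|\xi w|$ and $i\kappa j-\sigma b=\nu g/\xi$. The data give $t=0.1845$, $\xi=-0.0080-0.0821\,i$ and $|w|=0.04192$, so that
\[
k=0.710\pm0.010,\qquad \nu=0.99\pm0.03,\qquad \kappa=2.38\pm0.05,\qquad \sigma=1.1\pm0.3 .
\]
The values in eq.~(\ref{tex}) are $0.707$, $1$, $2.414$ and $1$.

These constants disappear in another basis. Replace the second and third columns of $\mathbf T_d$ by their sum and by the third minus the second, each divided by $\sqrt2$. This is a right-handed rotation and leaves $V$ unchanged. With $\zeta=e^{i\pi/8}$, one has $(\pm1+i\kappa)j=ih\zeta^{\mp1}$, and
\begin{equation}\label{rot}
\sqrt2\,\mathbf T_d\;\longrightarrow\;\begin{pmatrix}0&2g&0\\2g&ih\zeta^*&ih\zeta\\0&1&1\end{pmatrix}.
\end{equation}
Each matrix is now built from zeros and from elements of equal modulus. After a change of sign of the first columns,
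\begin{equation}\label{ops}
\mathbf T_u=(1-b)\,n_3n_3^T+b\,\phi\phi^T-a\,\varepsilon,\qquad
\sqrt2\,\mathbf T_d=n_3\phi^T+ih\,n_2\phi'^T+2g\,\varepsilon .
\end{equation}
Here $n_m$ are the unit vectors, $\varepsilon=n_1n_2^T-n_2n_1^T$ is the $SU(2)$ invariant of the light families, $\phi=(0,1,1)^T$ and $\phi'=(0,\zeta^*,\zeta)^T$.

On the second and third components, let $S$ be the exchange and $R={\rm diag}(\zeta^{-2},\zeta^2)$. They generate the dihedral group of order 16. The vector $\phi$ is fixed by the reflection $S$, the vector $\phi'$ is fixed by the reflection $RS$, and $n_2,n_3$ are the eigenvectors of $R$. So {\it every direction in eq.~(\ref{ops}) is a symmetry axis of this group}. Dihedral groups have been used in a similar way for the Cabibbo angle \cite{Dih}, and ref.~\cite{AFHM} obtains $i\tan(\pi/8)$ from eighth roots of unity. The group of order $2N$ would give $\kappa=\cot(\pi/N)$. The values for $N=7$ and $N=9$, namely $2.08$ and $2.75$, are excluded in this family.

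Finally, $\det\mathbf T_u=-a^2$ and $\det\mathbf T_d=-\sqrt2g^2$. The imaginary element therefore makes no tree-level contribution to the strong CP phase, as in the textures of refs.~\cite{AFHM,AHSS}.

\section{Textures at $M_{GUT}$}

Suppose that eq.~(\ref{tex}) holds at a scale $\Lambda>m_t$. We use the standard one-loop result for hierarchical Yukawa matrices \cite{RG}. The quantities $r$, $\tau$, $\lambda$, $\bar\rho$ and $\bar\eta$ do not run. With $D=16\pi^2\,d/d\ln\mu$, the others obey
\begin{gather*}
D\ln\frac{m_c}{m_t}=-c_1y_t^2-c_2y_b^2,\qquad D\ln\frac{m_s}{m_b}=-c_1y_b^2-c_2y_t^2,\\
D\ln|V_{cb}|=-c_2(y_t^2+y_b^2),
\end{gather*}
where $(c_1,c_2)=(3/2,-3/2)$ in the Standard Model and $(3,1)$ in the MSSM.

Run the masses up to $\Lambda$, apply eqs.~(\ref{par})--(\ref{s3}) there, and run $V_{cb}$ back down. Eq.~(\ref{s2}) is homogeneous of degree one in $(b,g,j)$, and eq.~(\ref{s3}) of degree zero. The net effect is therefore to keep eqs.~(\ref{s1})--(\ref{s3}), written with low-energy masses, and to replace
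\begin{equation}\label{chi}
b\to\chi_t\,b,\quad (g,j)\to\chi_b\,(g,j),\qquad
\chi_f=\exp\Big[-\int_{m_t}^{\Lambda}\frac{(c_1-c_2)\,y_f^2}{16\pi^2}\,d\ln\mu\Big].
\end{equation}

In the Standard Model $\chi_b=1$ to high accuracy. In the MSSM with $v_u/v_d\le10$ one has $y_b<0.15$, and so $\chi_b>0.99$. The top coupling affects only the small term $b$. In the Standard Model, the running quoted in ref.~\cite{HS} corresponds to $\chi_t=0.89$ at $10^4$ TeV. At $M_{GUT}$ we estimate $\chi_t\approx0.8$, which corresponds to a root-mean-square $y_t$ of $0.60$ in the Standard Model and $0.74$ in the MSSM. For $\chi_b=1$ the low-energy predictions are
\begin{center}
\begin{tabular}{c|cccc|ccc}
$\chi_t$&$\lambda$&$|V_{cb}|$&$\bar\rho$&$\bar\eta$&$\alpha$&$\beta$&$\gamma$\\\hline
1.0&0.2247&0.0425&0.162&0.353&$91.8^\circ$&$22.9^\circ$&$65.4^\circ$\\
0.9&0.2247&0.0425&0.165&0.354&$92.0^\circ$&$23.0^\circ$&$65.0^\circ$\\
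0.8&0.2247&0.0425&0.168&0.354&$92.3^\circ$&$23.1^\circ$&$64.6^\circ$
\end{tabular}
\end{center}
The largest pull of the four CKM parameters is $1.1\sigma$, for $\bar\rho$ in the last row. {\it The scale does not have to be fitted.} Supersymmetric thresholds that rescale $m_s/m_b$ and $V_{cb}$ by a common factor \cite{AHS} only change the effective value of $\chi_t$. At large $v_u/v_d$, the prediction for $|V_{cb}|$ is lowered approximately by the factor $\chi_b$.

If one does fit the scale, as in ref.~\cite{HS}, a further parameter can be removed. At the point (\ref{pt}), $b/g=1.055$, and in the Standard Model this ratio at the scale $\Lambda$ is $1.055\,\chi_t$. Since $\chi_t$ falls continuously from $1$ to $0.89$ between $m_t$ and $10^4$ TeV, there is a scale in between at which $b=g$. The only appreciable change in the table of Section 4.2 is that $\bar\rho$ moves to $0.163$, a pull of $0.6\sigma$. Thus eq.~(\ref{tex}) with $b=g$ fits the eight data within $1\sigma$ using three parameters and a scale, against five parameters and a scale in ref.~\cite{HS}.

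\section{Extension to the Lepton Sector}

In $SU(5)$ the charged-lepton matrix is the transpose of the down-quark one, up to Clebsch factors. The third row of eq.~(\ref{rot}) then gives a maximal left-handed $\mu$--$\tau$ mixing at leading order, as in the second set of ref.~\cite{MS}.

Let the term proportional to $j$ carry a relative factor $C$. Eq.~(\ref{par}) gives $j^2/g^2=\sqrt2(r+1/r)-3$. Hence, with $r_e=m_e/m_\mu$,
\[
\sqrt2\,(r_e+1/r_e)-3=C^2\big[\sqrt2\,(r+1/r)-3\big].
\]
The value $r_e=0.004747$ \cite{AHS} requires $|C|\approx3.4$. The Georgi--Jarlskog factor $C=-3$ \cite{GJ} therefore works only to about $12\%$ in each of the two light masses. This is similar to the accuracy found in ref.~\cite{MS}, and we claim no improvement for the leptons.

\section{Conclusions}

Textures with real and imaginary elements can describe the present quark data with no parameters beyond the masses. The essential step is to move the origin of the flavour basis from the apex of the unitarity triangle to its base. The textures (\ref{tex}) then give the four relations (\ref{s1})--(\ref{s3}). They reproduce the eight data within $0.8\sigma$ of the 2026 CKM fit and the lattice-based mass ratios, and they depend only weakly on the scale at which they are imposed.

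Two limitations should be kept in mind. First, as in refs.~\cite{MS,HS}, the zeros, signs and constants were chosen after inspecting the data. The small $\chi^2$ shows that the textures are viable, but it does not measure the probability of an accident. Second, eq.~(\ref{ops}) identifies symmetric directions, but we have not constructed a theory that aligns them and forbids all other operators.

The test must come from better data. Unless $v_u/v_d$ is large, a confirmed $|V_{cb}|$ below about $0.0417$ would exclude the textures. They also predict $\beta$ between $22.9^\circ$ and $23.1^\circ$, to be compared with $(22.3\pm0.1)^\circ$ in ref.~\cite{HS}, and $\gamma$ near $65^\circ$. The latest LHCb combination, $\gamma=(63.2^{+2.3}_{-2.2})^\circ$ \cite{LHCb}, agrees within $1\sigma$.

\appendix
\section*{Appendix: Input data and numerical solution}

We use the lattice-based mass ratios at $\mu=m_t$ compiled in Table 1 of ref.~\cite{HS}:
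\begin{align*}
m_u/m_c&=(2.00\pm0.05)\times10^{-3},& m_c/m_t&=(3.67\pm0.04)\times10^{-3},\\
m_d/m_s&=(4.97\pm0.06)\times10^{-2},& m_s/m_b&=(1.854\pm0.007)\times10^{-2}.
\end{align*}
The CKM inputs are
\begin{center}
\begin{tabular}{c|c|c}
&2026 fit \cite{PDG26}&2024 fit, used in \cite{HS}\\\hline
$\lambda$&$0.22517\pm0.00068$&$0.22501\pm0.00068$\\
$A$&$0.826^{+0.017}_{-0.015}$&$0.826^{+0.016}_{-0.015}$\\
$\bar\rho$&$0.1576^{+0.0092}_{-0.0091}$&$0.1591\pm0.0094$\\
$\bar\eta$&$0.3556^{+0.0071}_{-0.0069}$&$0.3523^{+0.0073}_{-0.0071}$
\end{tabular}
\end{center}
The 2026 fit also gives $|V_{ub}|=0.003763^{+0.000088}_{-0.000083}$, $|V_{td}|=0.00863^{+0.00019}_{-0.00017}$ and $|V_{ts}|=0.04117^{+0.00079}_{-0.00068}$. The error on $|V_{td}/V_{ts}|$ in Section 3.1 is propagated from $\lambda$, $\bar\rho$ and $\bar\eta$.

At the point (\ref{pt}), eq.~(\ref{cd}) reads
\[
E^3-1.00215655\,E^2+3.451668\times10^{-4}\,E-2.950130\times10^{-10}=0 .
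\]
The roots of eqs.~(\ref{cu}) and (\ref{cd}), and the eigenvectors (\ref{vu}) and (\ref{vd}) rescaled to have one unit component, are
\begin{center}\small
\begin{tabular}{c|c|c|c}
&$e$ or $E$&eigenvector&norm\\\hline
$u$&$-7.3290\times10^{-6}$&$(1,\ 0.044689,\ -0.000164)$&1.000998\\
$c$&$3.66977\times10^{-3}$&$(-0.044690,\ 1,\ -0.003690)$&1.001005\\
$t$&$1.00001356$&$(-0.000001,\ 0.003690,\ 1)$&1.000007\\\hline
$d$&$8.56829\times10^{-7}$&$(1,\ -0.184356,\ -0.003485-0.007820i)$&1.016888\\
$s$&$3.436853\times10^{-4}$&$(0.184686+0.000153i,\ 1,\ -0.000644+0.042432i)$&1.017797\\
$b$&$1.00181201$&$(0.003485+0.000003i,\ 0.042432i,\ 1)$&1.000906
\end{tabular}
\end{center}
Before division by the norms, the scalar products needed in eq.~(\ref{wolf}) are
\begin{gather*}
(ud)=0.991762,\qquad (us)=0.229375+0.00015i,\qquad (cd)=-0.229033+0.00003i,\\
(ub)=(3.3208+1.8988i)\times10^{-3},\qquad (cb)=(-3.8451+42.4317i)\times10^{-3}.
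\end{gather*}
These give the table of Section 4.2.

\end{document}
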